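\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}

\title{Rigidity of stationary random measures:\\
a short proof of the spectral criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract } A theorem of Lachi\`eze-Rey states that the moment of order
$\kk$ of a stationary random measure on a bounded set is determined by the
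outside, as soon as the inverse of the spectral density has a
{\it pole of order $\kk$} at the origin. We give a half-page proof which needs
only orthogonal projection and Fourier inversion for finite measures.
The statement requires one correction. Poles were defined by testing against
polynomials, and with that definition the theorem is false for every
$d\geqslant 2$ and $\kk\neq 0$, as we show with a point process. We test against
entire functions instead. This changes nothing for number rigidity, in
dimension $1$, or for isotropic, separable and determinantal models. The same
proof yields a necessary and sufficient condition, so no valid case of the
original statement is lost.

\section*{Introduction}

Kolmogorov \cite{Kol} proved that one term of a stationary sequence can be
linearly recovered from all the others exactly when the inverse $s^{-1}$ of the
spectral density is not integrable; see \cite{Roz} for the interpolation theory
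that grew out of this result. The question returned for point processes with
Ghosh and Peres \cite{GP}. They showed that the outside of a disc determines how
many points of the Ginibre ensemble lie inside ({\it number rigidity}), and that
for the zeros of the planar Gaussian analytic function it also determines their
sum. Higher moments were studied in \cite{GK}, and second order conditions for
number rigidity were given in \cite{GL17,BDQ}.

Lachi\`eze-Rey \cite[Theorem 1]{LR} unified these results by one criterion: if
$s^{-1}$ has a pole of order $\kk\in\mathbb{N}^d$ at $0$, the stationary random
measure $\M$ is {\it $\kk$-rigid}, that is, $\int_A t^{\kk}\M(dt)$ is determined
by the restriction of $\M$ to $A^c$, for every bounded measurable $A$. Nothing is
assumed about the singular part of the spectrum, or about the regularity of $s$.
He derives the criterion from a characterisation of rigidity on convex bodies
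\cite[Theorem 7]{LR}, which rests on the Paley--Wiener theorem for
distributions. We give a direct proof of the criterion
(Theorem \ref{thm:pole}), and then obtain the characterisation as well, without
convexity (Theorem \ref{thm:char}).

\medskip
{\bf The definition of a pole.}
Read literally, \cite[Theorem 1]{LR} cannot be proved, because it is false
(Proposition \ref{prop:counter}). Its hypothesis concerns polynomials, whereas
its proof needs the same property for entire functions, and the lemma that
passes from the first class to the second fails in several variables. We
therefore state the hypothesis with entire functions. The two hypotheses are
equivalent when $d=1$ or $\kk=0$, which are the only pairs $(d,\kk)$ for which
the literal statement holds for all $\M$. They are also equivalent under each of
the structural assumptions on $s$ used in \cite{LR}
(Proposition \ref{prop:same}). Theorem \ref{thm:char} decides every other case.

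\medskip
{\bf Sliding a cube.}
Here is the whole argument. Take a linear functional $Z$ of $\M$ which is
uncorrelated with everything outside $A$, and let $c(x)$ be the covariance of $Z$
with the average of $\M$ over a small cube centred at $x$. Then $c$ is a
continuous function, and it vanishes once the cube has left $A$. Fourier
inversion shows that $\int|\hat c|^2s^{-1}<\infty$. The pole forces
$\partial^{\kk}\hat c(0)=0$, which says that $\int x^{\kk}c(x)dx=0$. When the
cube shrinks, this integral tends to the covariance of $Z$ with
$\int_At^{\kk}\M(dt)$. So that covariance is zero, and this is rigidity.

\medskip
Section \ref{sec:spectral} fixes the notation. Section \ref{sec:results} states
the results and compares the method with earlier ones, and
Section \ref{sec:appli} recovers the usual examples. The proofs are in
Section \ref{sec:proofs}; that of Theorem \ref{thm:pole} depends on none of the
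other statements.

\section{Spectral measure and notation}
\label{sec:spectral}

Let $\B$ be the space of bounded measurable functions $f:\R^d\to\mathbb{C}$ with
bounded support, and put $\hat f(u)=\int e^{-i\langle u,x\rangle}f(x)dx$. As in
\cite{LR}, a {\it wide-sense stationary random measure} $\M$ is given by its
linear statistics $I(f)$, $f\in\B$. They are additive in $f$ and, once centred,
they satisfy
\begin{equation}
\label{eq:iso}
\mathbf{E}|I(f)|^2=(2\pi)^{-d}\int|\hat f|^2d\Sp<\infty
\end{equation}
for a symmetric non-negative measure $\Sp$, the {\it spectral measure}. (By
symmetry of $\Sp$, the formula passes from real to complex $f$.) Taking for $f$
the indicators of small cubes shows that $\Sp$ is locally finite. The
{\it spectral density} $s$ is the density of its absolutely continuous part.
Centring is optional when $\M$ has a constant intensity $\lambda$: the uncentred
statistics satisfy \eqref{eq:iso} with $\Sp+(2\pi)^d\lambda^2\delta_0$, which
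has the same $s$.

We give $L^2(\Sp)$ the scalar product
$\langle\varphi,\varphi'\rangle_{\Sp}=(2\pi)^{-d}\int\varphi\,
\overline{\varphi'}\,d\Sp$. We write $\psi\in L^2(s^{-1})$ if
$\int|\psi|^2s^{-1}du<\infty$, with $1/0=\infty$ and $0\cdot\infty=0$. For
$\kk\in\mathbb{N}^d$, let $t^{\kk}=\prod_jt_j^{\kk_j}$ and
$|\kk|=\sum_j\kk_j$.

\section{Rigidity of stationary random measures}
\label{sec:results}

Let $A\subset\R^d$ be bounded and measurable, and let $\gamma$ be a locally
bounded measurable function. Call $\M$ (linearly) {\it $\gamma$-rigid on $A$} if
$I(\gamma1_A)$ is the limit in mean square of statistics $I(h_n)$, where the
$h_n\in\B$ vanish on $A$. A subsequence then converges a.s., so the outside of
$A$ determines $I(\gamma1_A)$. The case $\gamma(t)=t^{\kk}$ is
{\it $\kk$-rigidity}, and $\kk=0$ is number rigidity.

Let $H_A=\{\hat h:h\in\B,\ h=0\text{ on }A\}\subset L^2(\Sp)$. By
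\eqref{eq:iso}, $\gamma$-rigidity on $A$ means that $\widehat{\gamma1_A}$ lies
in the closure of $H_A$, or equivalently that
\begin{equation}
\label{eq:dual}
\langle\varphi,\widehat{\gamma1_A}\rangle_{\Sp}=0
\quad\text{for all }\varphi\in H_A^{\perp}.
\end{equation}

\subsection{The local condition}

\begin{definition}
Say that $s^{-1}$ has an {\it analytic $\kk$-pole} at $0$ if $a_{\kk}=0$ for
every entire function $\psi(u)=\sum_{\mm}a_{\mm}u^{\mm}$ such that
$|\psi|^2s^{-1}$ is integrable on some neighbourhood of $0$. Say that it has a
{\it polynomial $\kk$-pole} if this is required only of polynomials $\psi$.
\end{definition}

\begin{theorem}
\label{thm:pole}
If $s^{-1}$ has an analytic $\kk$-pole at $0$, then $\M$ is $\kk$-rigid on every
bounded measurable subset of $\R^d$.
\end{theorem}

The proof is in Section \ref{sec:prf-pole}. The poles of
\cite[Definition 1]{LR} are the polynomial ones, and the next two propositions
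say when the distinction matters.

\begin{proposition}
\label{prop:same}
Polynomial and analytic $\kk$-poles are the same in each of these cases:
\begin{itemize}
\item[(i)] $\kk=0$;
\item[(ii)] $\|u\|^{2q}s^{-1}(u)$ is integrable near $0$ for some
$q\in\mathbb{N}$;
\item[(iii)] $s$ is isotropic, which is always so when $d=1$;
\item[(iv)] $s$ is separable: $s(u)=s_1(u_1)\cdots s_d(u_d)$ with
$s_j:\R\to\R_+$.
\end{itemize}
\end{proposition}

Both notions are unaffected if $s$ is modified away from $0$, or multiplied by a
function bounded between two positive constants. Case (ii) contains the
densities called {\it simple} in \cite{LR}.

\begin{proposition}
\label{prop:counter}
Let $d\geqslant2$ and $\kk\neq0$. There is a stationary simple point process
for which $s^{-1}$ has polynomial poles of all orders at $0$, but whose moment of
order $\kk$ on $A=[-2,7]^d$ is not determined, linearly or otherwise, by the
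points outside $A$.
\end{proposition}

The step of \cite{LR} that fails is Lemma 1 there, according to which every
entire function is asymptotically equivalent at $0$ to a polynomial. Equivalent
functions have the same zeros near $0$, and no non-zero polynomial vanishes along
an arc of the curve $u_2=\sin u_1$.

\subsection{Necessary and sufficient conditions}

For compact $A$, let $\E(A)$ be the space of Fourier transforms of distributions
supported by $A$.

\begin{theorem}
\label{thm:char}
Let $\gamma$ be measurable and locally bounded.
\begin{itemize}
\item[(a)] $\M$ is $\gamma$-rigid on all bounded measurable sets if and only if
$\int c\bar\gamma=0$ for every continuous compactly supported $c$ with
$\hat c\in L^2(s^{-1})$.
\item[(b)] $\M$ is $\gamma$-rigid on a given bounded measurable $A$ if and only
if $\int c\bar\gamma=0$ for every integrable $c$ vanishing outside $A$ with
$\hat c\in L^2(s^{-1})$.
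\item[(c)] If $A$ is compact, this holds if and only if
$\int_{\R^d}\widehat{\gamma1_A}\,\bar\psi=0$ for all
$\psi\in\E(A)\cap L^2(s^{-1})$. The approximating functions $h_n$ can then be
taken in $\mathcal{C}_c^{\infty}(A^c)$.
\end{itemize}
\end{theorem}

With $\gamma(t)=t^{\kk}$, part (a) is the weakest possible hypothesis for the
conclusion of Theorem \ref{thm:pole}. For a convex body $A$, part (c) is
\cite[Theorem 7]{LR}. The partial converses to Theorem \ref{thm:pole} stated in
\cite[Section 2.3]{LR} are not considered here.

\subsection{Comparison with earlier proofs}

\begin{itemize}
\item The reduction to \eqref{eq:dual} goes back to Kolmogorov
\cite{Kol,Roz}. The idea that $H_A^{\perp}$ produces entire functions in
$L^2(s^{-1})$, on whose Taylor coefficients the pole can act, is taken from
\cite{LR}.

\item In \cite{LR} one works with the measure $\varphi\Sp$, which may be
infinite. One first proves that $\Sp$ is tempered, from the asymptotics of Bessel
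functions (Lemma 3). One then passes to the convex hull of $A$ and applies the
Schwartz--Paley--Wiener theorem (Theorem 6 and Lemma 4). Finally, a long
approximation argument identifies the pairing with $\hat\gamma$ as a derivative
at $0$ (Lemma 5). The later paper \cite[Theorem 1]{LRmax} also expresses the
duality through tempered distributions; see \cite[Chapter 5]{LRsurvey} for a
survey of the subject.

All these steps disappear once $\varphi\Sp$ is multiplied by the Fourier
transform of a cube. The product is a {\it finite} measure, by \eqref{eq:iso}
alone, and its Fourier transform is an ordinary function with compact support.
The identification of moments with derivatives becomes differentiation under an
integral sign.

\item Averaging over a box is a standard device, used for instance in
\cite[Section 2]{LRmax} in connection with Krein's theorem. Bufetov, Dabrowski
and Qiu \cite{BDQ} apply Kolmogorov's criterion to the masses of a fixed grid of
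cubes. A grid periodises the spectrum, while a sliding cube retains the
behaviour of $s$ at $0$.

\item Cutting off a polynomial at a large scale, in the manner of \cite{GP},
also gives short proofs, see \cite{GL17,Bjo}. These need the whole of $\Sp$,
singular part included, to be small near $0$, and so do not give
Theorem \ref{thm:pole}.
\end{itemize}

\section{Applications}
\label{sec:appli}

We check that the standard uses of the criterion are unaffected by the
correction. The first is \cite[Proposition 1]{LR}.

\begin{corollary}
\label{cor:radial}
Assume that $s\leqslant\tilde s$ near $0$, where $\tilde s$ is isotropic and
$\|u\|^{2n}\tilde s^{-1}(u)$ is integrable on no neighbourhood of $0$. Then $\M$
is $\kk$-rigid on all bounded measurable sets whenever $|\kk|\leqslant n$.
\end{corollary}

This applies if $s(u)=O(\|u\|^{2n+d})$. In the plane it covers the Ginibre
ensemble ($n=0$) and the zeros of the Gaussian analytic function ($n=1$).

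\medskip
{\bf Determinantal processes.} For a stationary determinantal process with unit
intensity and Hermitian kernel $K$, one has $s=1-\widehat{\kappa^2}$, where
$\kappa=|K(0,\cdot)|$ and $\int\kappa^2\leqslant1$. Either $s=1$, or
\[
s(u)\geqslant\int(1-\cos\langle u,x\rangle)\kappa(x)^2dx\geqslant a\|u\|^2
\]
near $0$, for some $a>0$. So Proposition \ref{prop:same}(ii) applies, and a
polynomial $\kk$-pole suffices for $\kk$-rigidity.

\medskip
{\bf Quasicrystals and stealthy processes.} If $s$ vanishes on a set of positive
measure, the only entire function in $L^2(s^{-1})$ is $0$. By
Theorem \ref{thm:char}(a), $\M$ is then $\gamma$-rigid on bounded sets for every
$\gamma$. This recovers the maximal rigidity of quasicrystals \cite{LR} and of
stealthy processes \cite{GL18}.

\section{Proofs}
\label{sec:proofs}

We use Fourier inversion in the following form. {\it If $\mu$ is a finite
complex measure and $c(x)=(2\pi)^{-d}\int e^{i\langle u,x\rangle}\mu(du)$ is
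integrable, then $\mu(du)=\hat c(u)du$.} Indeed, for
$g\in\mathcal{C}_c^{\infty}(\R^d)$, inversion for $g$ and Fubini's theorem give
$\int g\,d\mu=\int\hat g\,c=\int g\,\hat c$.

\subsection{Proof of Theorem \ref{thm:pole}}
\label{sec:prf-pole}

Fix $\varphi\in H_A^{\perp}$ and a ball $B$ containing $A+[-1,1]^d$. For
$0<\delta\leqslant1$, let $\rho_\delta=(2\delta)^{-d}1_{[-\delta,\delta]^d}$.
Then $\hat\rho_\delta$ is real, $|\hat\rho_\delta|\leqslant1$, and
$\hat\rho_\delta\to1$ pointwise as $\delta\to0$. The measure
$\hat\rho_\delta\varphi\Sp$ is finite, because $\hat\rho_\delta$ and $\varphi$
both belong to $L^2(\Sp)$. Consider the continuous function
\begin{equation}
\label{eq:c}
c_\delta(x):=\langle\varphi,\widehat{\rho_\delta(\cdot-x)}\rangle_{\Sp}
=(2\pi)^{-d}\int e^{i\langle u,x\rangle}\hat\rho_\delta(u)\varphi(u)\Sp(du).
\end{equation}
For $x\notin B$ the function $\rho_\delta(\cdot-x)$ vanishes on $A$, so
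$c_\delta(x)=0$. Fourier inversion therefore gives
$\hat\rho_\delta\varphi\Sp=\hat c_\delta(u)du$. Comparing absolutely continuous
parts,
\begin{equation}
\label{eq:density}
\hat c_\delta=\hat\rho_\delta\varphi s\ \text{ a.e.,}\qquad\text{hence}\qquad
\int|\hat c_\delta|^2s^{-1}\leqslant\int|\varphi|^2s<\infty .
\end{equation}
As $c_\delta$ has compact support, $\hat c_\delta$ is entire, and its coefficient
of $u^{\kk}$ is a non-zero constant times $\int x^{\kk}c_\delta(x)dx$. By the
pole assumption, this integral is zero.

On the other hand, for every $f\in\B$, Fubini's theorem and dominated convergence
yield
\begin{equation}
\label{eq:limit}
\int c_\delta\bar f=\langle\hat\rho_\delta\varphi,\hat f\rangle_{\Sp}
\xrightarrow[\delta\to0]{}\langle\varphi,\hat f\rangle_{\Sp}.
\end{equation}
Take $f=t^{\kk}1_B$. The left side is zero. The right side equals
$\langle\varphi,\widehat{t^{\kk}1_A}\rangle_{\Sp}$, since $f-t^{\kk}1_A$ vanishes
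on $A$. This is \eqref{eq:dual}. \qed

\subsection{Proof of Theorem \ref{thm:char}}

The sufficiency in (a) is the proof above with $\gamma$ in place of $t^{\kk}$:
the pole was used only to deduce $\int c_\delta\bar\gamma=0$ from
\eqref{eq:density}. For the rest, we let $\delta\to0$ in $c_\delta$ itself.

\begin{lemma}
\label{lm:c}
For each $\varphi\in L^2(\Sp)$ there is a locally integrable $c_\varphi$ such
that $\langle\varphi,\hat f\rangle_{\Sp}=\int c_\varphi\bar f$ for all $f\in\B$.
If $c_\varphi$ has bounded support, then $\hat c_\varphi=\varphi s$ a.e.
\end{lemma}

\begin{proof}
Define $c_\delta$ by \eqref{eq:c}, and note that \eqref{eq:limit} holds for any
$\varphi$. For a ball $B$, the map $f\mapsto\hat f$ from $L^\infty(B)$ to
$L^2(\Sp)$ has a closed graph, because $f_n\to f$ implies $\hat f_n\to\hat f$
pointwise. So it has a finite norm $C_B$. Taking the supremum over
$|f|\leqslant1_B$ in the equality of \eqref{eq:limit}, we get
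\[
\|c_\delta-c_{\delta'}\|_{L^1(B)}\leqslant
C_B\|(\hat\rho_\delta-\hat\rho_{\delta'})\varphi\|_{\Sp}
\xrightarrow[\delta,\delta'\to0]{}0 .
\]
The limit $c_\varphi$ has the required property, by \eqref{eq:limit}. In
particular $c_\delta=c_\varphi\star\rho_\delta$. If $c_\varphi$ has bounded
support, so has $c_\delta$, and \eqref{eq:density} reads
$\hat\rho_\delta\hat c_\varphi=\hat\rho_\delta\varphi s$ a.e. Finally,
$\hat\rho_\delta\neq0$ a.e.
\end{proof}

By the lemma, $\varphi\in H_A^{\perp}$ if and only if $c_\varphi=0$ a.e.\ outside
$A$. In that case $\hat c_\varphi=\varphi s\in L^2(s^{-1})$ and
$\langle\varphi,\widehat{\gamma1_A}\rangle_{\Sp}=\int c_\varphi\bar\gamma$.

Conversely, let $T$ be a compactly supported distribution, for instance an
integrable function, such that $\psi=\hat T\in L^2(s^{-1})$. Let $N$ be a
Lebesgue-null set carrying the singular part of $\Sp$. Put $\varphi=\psi/s$ on
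$\{s>0\}\setminus N$, and $\varphi=0$ elsewhere. Then $\varphi\in L^2(\Sp)$ and
$\varphi\Sp=\psi(u)du$, so
\begin{equation}
\label{eq:T}
\int c_\varphi\bar f=(2\pi)^{-d}\int\psi\,\overline{\hat f},\qquad f\in\B .
\end{equation}
For smooth $f$ the right side is $T(\bar f)$. Hence $T=c_\varphi$.

Thus the functions $c$ in (b) are exactly the $c_\varphi$ with
$\varphi\in H_A^{\perp}$, and (b) is a restatement of \eqref{eq:dual}. The
necessity in (a) follows by taking for $A$ the support of $c$.

Let now $A$ be compact. We have just seen that the $\hat c_\varphi$,
$\varphi\in H_A^{\perp}$, make up $\E(A)\cap L^2(s^{-1})$, and \eqref{eq:T} with
$f=\gamma1_A$ turns (b) into (c). Moreover, if $\varphi$ is orthogonal to
$\hat h$ for all $h\in\mathcal{C}_c^{\infty}(A^c)$, then $c_\varphi=0$ a.e.\ on
the open set $A^c$. These $\hat h$ therefore have the same orthogonal complement
as $H_A$, and so the same closure. \qed

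\subsection{Proofs of Proposition \ref{prop:same} and Corollary \ref{cor:radial}}

An analytic pole is always a polynomial pole. For the converse, let $\psi$ be
entire, with $a_{\kk}\neq0$ and $|\psi|^2s^{-1}$ integrable near $0$. We must
find a polynomial with these two properties.

(i) Since $\psi(0)\neq0$, the constant $1$ will do.

(ii) Take the Taylor polynomial of $\psi$ of degree $\max(q,|\kk|)$. It differs
from $\psi$ by $O(\|u\|^q)$.

(iii) The first non-zero homogeneous part of $\psi$ has degree at most $|\kk|$.
Hence, for some $a>0$ and all small $r$,
\[
\int_{\mathbb{S}^{d-1}}|\psi(r\theta)|^2d\theta\geqslant a\,r^{2|\kk|}.
\]
Integrating in polar coordinates shows that $\|u\|^{2|\kk|}s^{-1}$ is integrable
near $0$, so $u^{\kk}$ will do.

(iv) Fix $j$ and write $u=(w,v)$, where $w=u_j$ and $v$ collects the other
coordinates. The entire function $v\mapsto\partial_j^{\kk_j}\psi(0,v)$ is not
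identically zero, so it is non-zero for a.e.\ real $v$. By Fubini's theorem we
can choose such a $v$ for which $|\psi(w,v)|^2s_j^{-1}(w)$ is integrable near
$w=0$. As $\psi(\cdot,v)$ vanishes at $0$ to order at most $\kk_j$, the function
$w^{2\kk_j}s_j^{-1}(w)$ is integrable near $0$. This holds for each $j$, so
$u^{\kk}$ will do. \qed

\medskip
Under the assumptions of Corollary \ref{cor:radial}, such a $\psi$ with
$|\kk|\leqslant n$ would also make $|\psi|^2\tilde s^{-1}$ integrable near $0$.
The argument of (iii), applied to $\tilde s$, excludes this. So $s^{-1}$ has an
analytic $\kk$-pole, and Theorem \ref{thm:pole} applies. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

The example is a lattice of independent clusters, a type of model also used in
\cite[Section 2.5]{LR}. After permuting the coordinates, assume
$\kk_1\geqslant1$. Let $C=\{e_1,e_2,2e_2\}$, where $(e_j)$ is the canonical
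basis. Let $U$ be uniform on $[0,5]^d$, and let $\xi_{\mm}$,
$\mm\in5\mathbb{Z}^d$, be uniform random signs, all these variables being
independent. The point process
\[
\PP=\sum_{\mm\in5\mathbb{Z}^d}\ \sum_{x\in C}\delta_{U+\mm+\xi_{\mm}x}
\]
is stationary. It is simple, because the clusters lie in the disjoint cubes
$U+\mm+[-2,2]^d$.

\medskip
{\bf Spectral density.} With
$f_{\pm}(y)=\frac12\sum_{x\in C}(f(y+x)\pm f(y-x))$, we have
\[
\int f\,d\PP=\sum_{\mm}f_+(U+\mm)+\sum_{\mm}\xi_{\mm}f_-(U+\mm),
\]
and the two sums are uncorrelated. Moreover $\hat f_+=G\hat f$ and
$\hat f_-=iF\hat f$, where $G(u)=\sum_{x\in C}\cos\langle u,x\rangle$ and
\[
F(u)=\sin u_1+\sin u_2+\sin2u_2 .
\]
Parseval's identity, for Fourier series and for integrals respectively, gives
\[
\mathrm{Var}\Big(\int f\,d\PP\Big)
=5^{-2d}\sum_{u\in\frac{2\pi}{5}\mathbb{Z}^d\setminus\{0\}}G(u)^2|\hat f(u)|^2
+5^{-d}(2\pi)^{-d}\int F^2|\hat f|^2 .
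\]
The first term corresponds to atoms of $\Sp$. Hence $s=5^{-d}F^2$.

\medskip
{\bf Polynomial poles.} The function $\theta(w)=\sin w+\sin2w$ is odd, has a
positive derivative on $[-\pi/4,\pi/4]$, and satisfies $\theta(\pi/4)>1$. Using
its inverse on this interval, define $g(v)=\theta^{-1}(-\sin v)$. This function
is real analytic on $\R$, $2\pi$-periodic and non-constant. Also $g(0)=0$ and
$|F(u)|\leqslant3|u_2-g(u_1)|$.

Let $Q$ be a polynomial with $|Q|^2s^{-1}$ integrable near $0$. Since $w^{-2}$
is not integrable at $w=0$, $Q$ vanishes near $0$ on the hypersurface
$u_2=g(u_1)$. By analytic continuation, $Q(v,g(v),z)=0$ for all $v\in\R$ and
$z\in\R^{d-2}$. For fixed $v$ and $z$, the polynomial $Q(\cdot,g(v),z)$ then
vanishes on $v+2\pi\mathbb{Z}$, so it is zero. The values of $g$ fill an
interval, hence $Q=0$. Thus $s^{-1}$ has polynomial poles of all orders.

\medskip
{\bf Absence of rigidity.} The cluster of index $0$ lies in $A=[-2,7]^d$,
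whatever the sign $\xi_0$. So the restriction of $\PP$ to $A^c$ is measurable
with respect to $\mathscr{G}=\sigma(U,\xi_{\mm}:\mm\neq0)$, while
\[
\int_At^{\kk}\PP(dt)=Y+\xi_0\,p(U),\qquad
p(y)=\frac12\sum_{x\in C}\big((y+x)^{\kk}-(y-x)^{\kk}\big),
\]
with $Y$ measurable with respect to $\mathscr{G}$. The coefficient of
$y^{\kk-e_1}$ in $p$ is $\kk_1\neq0$, so $p(U)\neq0$ a.s. The conditional
variance of the moment given $\mathscr{G}$ is $p(U)^2>0$. The moment is therefore
not determined by the points outside $A$. \qed

\end{document}
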